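# The Exact Worst-Case Multi-User Loss in MIMO Broadcast Channels with Colluding Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies a MIMO downlink in which every message must be hidden from the coalition of all other users. We show that, for every channel and every input covariance constraint, all users can simultaneously attain their single-user secrecy capacities to within $\log_2\frac{3+2\sqrt2}{4}\approx0.543$ bits per complex stream. We prove that this constant is the best possible. More generally, for every $c\ge0$ we determine the exact worst-case loss for streams of capacity at least $c$. The rates are achieved by an explicit precoder with correlated codebooks, and the matching converse holds for arbitrary codes. On large square Rayleigh channels, the precoder doubles the high-SNR scaling factor of optimized regularized channel inversion (RCI).

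## I. Introduction

A base station that serves many users cannot know which of them are eavesdropping. The safe assumption is that each message is attacked by all unintended users together. The question is how much rate each user gives up because the others must be served at the same time.

For a single message, the wiretap channel of [3], [4] was solved in the Gaussian MIMO case under a covariance constraint in [5], [6]. Two mutually confidential messages were treated in [7]–[10]. In particular, Liu, Liu, Poor and Shamai [9] proved that the two-user secrecy capacity region under a covariance constraint is a rectangle. Thus there is no multi-user loss with two users.

Geraci et al. [1] considered $K$ colluding single-antenna users and $M=K$ transmit antennas with Rayleigh fading. They found that, as $K\to\infty$, the best RCI precoder at SNR $\rho$ achieves the per-user secrecy rate

$$
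\log_2\frac{9\rho+2+(6\rho+2)\sqrt{3\rho+1}}{4(4\rho+1)},\tag{1}
$$

which grows as $\frac12\log_2\rho$. Other ratios $K/M$ were treated in [2]. Both papers assess RCI by comparison with a single-user system. Their results concern one family of precoders on one channel ensemble, in a limit.

In this paper, we remove these restrictions and determine the worst-case multi-user loss exactly. For $c\ge0$, define

$$
\Delta(c)=2\log_2\frac{L+\sqrt L}{L+1},\qquad L=\max\{2^c,\;3+2\sqrt2\}.\tag{2}
$$

We prove that on every channel, with any numbers of users and antennas, all streams of single-user capacity at least $c$ can be served together at a loss of at most $\Delta(c)$ each (Theorem 1). Taking $c=0$ gives the whole secrecy capacity region to within $\Delta(0)\approx0.543$ bits per receive antenna. We then prove that $\Delta(c)$ cannot be reduced for any $c$, whatever the coding scheme (Theorems 2 and 3). Finally, we evaluate the bounds in the large-system regime and compare them with (1) (Theorem 4).

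The coding step is the $K$-user form of the double-binning bound of [7], proved by the method of [11]. Correlating data symbols to avoid weak channel directions is also the idea behind vector perturbation [12]. The converse uses the I-MMSE relation [13], which was applied to the wiretap channel in [6]. The new ingredients are the choice of precoder and an inequality that couples the estimation errors of different users.

Bold letters denote matrices and vectors. The symbols $(\cdot)^\dagger$, $(\cdot)^{\#}$ and $\preceq$ denote conjugate transpose, pseudoinverse and the semidefinite order, and $[a]^+=\max(a,0)$. Functions act on Hermitian matrices through their eigenvalues. The subscript $\tilde k$ refers to all users except $k$, and $[\cdot]_{kk}$ is the diagonal block of user $k$.

## II. System Model

The base station has $M$ antennas. User $k\in\{1,\dots,K\}$ has $N_k$ antennas and receives

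$$
\mathbf y_k=\mathbf H_k\mathbf x+\mathbf n_k ,
$$

where all noise entries are independent $\mathcal{CN}(0,1)$. The stacked channel matrix $\mathbf H$ is fixed and known to all terminals.

A code of length $n$ maps independent uniform messages $m_1,\dots,m_K$, of rates $R_1,\dots,R_K$, to an input sequence. The encoder may be stochastic and must satisfy $\frac1n\sum_t\mathrm E[\mathbf x_t\mathbf x_t^\dagger]\preceq\mathbf S$. Rates are achievable if the error probabilities and the leakage rates $\frac1nI(m_k;\mathbf y^n_{\tilde k})$ can be made to vanish. Limits of achievable rates are also called achievable. Since the coalition decodes $m_{\tilde k}$, Fano's inequality gives

$$
nR_k\le I(m_k;\mathbf y_k^n)-I(m_k;m_{\tilde k},\mathbf y^n_{\tilde k})+o(n).\tag{3}
$$

Put $\mathbf F=\mathbf H\mathbf S^{1/2}$ and $\mathbf Q=\mathbf F\mathbf F^\dagger$. Let $\Lambda_{k,1}\ge\Lambda_{k,2}\ge\cdots$ be the generalized eigenvalues of the pair

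$$
\mathbf D_k=\mathbf I+\mathbf F_k^\dagger\mathbf F_k,\qquad \mathbf E_k=\mathbf I+\mathbf F_{\tilde k}^\dagger\mathbf F_{\tilde k}.
$$

At most $N_k$ of them exceed one. We call each of these a *stream*, of capacity $C_{k,i}=\log_2\Lambda_{k,i}$. The sum $C_k$ of these capacities is the secrecy capacity of user $k$ when nobody else is served [6], [9].

## III. Precoding with Correlated Codebooks

### A. Preliminaries

The first lemma is the known single-user bound. We include its proof for the present complex model.

**Lemma 1.** Achievable rates satisfy $R_k\le C_k$.

*Proof.* Write $\mathbf x=\mathbf S^{1/2}\boldsymbol\xi$, where $\boldsymbol\xi$ has average second-moment matrix at most $\mathbf I$. Diagonalize $\mathbf D_k$ and $\mathbf E_k$ by a common congruence, and take the larger entry in each position. This gives $\mathbf J\succeq\mathbf D_k,\mathbf E_k$ with $\det\mathbf J=2^{C_k}\det\mathbf E_k$.

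Let $\mathbf z=(\mathbf J-\mathbf E_k)^{1/2}\boldsymbol\xi+\mathbf n'$, with independent unit noise. The channel from $\boldsymbol\xi$ to $(\mathbf y_{\tilde k},\mathbf z)$ has Gram matrix $\mathbf J-\mathbf I\succeq\mathbf F_k^\dagger\mathbf F_k$, so $\mathbf y_k$ is a degraded version of its output. By (3),

$$
nR_k-o(n)\le I(\boldsymbol\xi^n;\mathbf z^n\mid\mathbf y_{\tilde k}^n)\le n\log_2\det\big(\mathbf I+(\mathbf J-\mathbf E_k)\mathbf E_k^{-1}\big)=nC_k .
$$

The second step is the Gaussian entropy bound, since the estimate $\mathbf E_k^{-1}\mathbf F_{\tilde k}^\dagger\mathbf y_{\tilde k}$ of $\boldsymbol\xi$ has average error matrix at most $\mathbf E_k^{-1}$. ∎

To any number $\Lambda>1$ we associate

$$
p=\frac1{1+\Lambda},\qquad \zeta=1-\frac1\Lambda=\frac{1-2p}{1-p},\qquad \mu(q)=\frac{\zeta}{\zeta+q}.\tag{4}
$$

**Lemma 2.** We have $\Lambda_{k,i}\ge\Lambda$ if and only if $[\mu(\mathbf Q)]_{kk}$ has at least $i$ eigenvalues that are at most $p$.

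*Proof.* Direct substitution gives

$$
\mathbf D_k-\Lambda\mathbf E_k=(1+\Lambda)\big[\mathbf F_k^\dagger\mathbf F_k-(1-p)(\zeta\mathbf I+\mathbf F^\dagger\mathbf F)\big].
$$

By Sylvester's law of inertia, the number of nonnegative eigenvalues of this matrix equals the number of eigenvalues at least $1-p$ of

$$
\mathbf F_k(\zeta\mathbf I+\mathbf F^\dagger\mathbf F)^{-1}\mathbf F_k^\dagger=\mathbf I-[\mu(\mathbf Q)]_{kk}.\qquad∎
$$

### B. Achievable Secrecy Rates

**Lemma 3.** Let $(\mathbf v_1,\dots,\mathbf v_K,\mathbf x)$ be jointly Gaussian and independent of the noise, with $\mathrm E[\mathbf x\mathbf x^\dagger]\preceq\mathbf S$. Then the rates

$$
R_k=\big[I(\mathbf v_k;\mathbf y_k)-I(\mathbf v_k;\mathbf v_{\tilde k},\mathbf y_{\tilde k})\big]^+
$$

are simultaneously achievable.

*Proof.* Replace $\mathbf v_k$ by a constant when its rate is zero, and quantize the remaining $\mathbf v_k$ finely. This does not increase the subtracted terms, and it approximates the first terms of the remaining users arbitrarily well. We may therefore assume finite alphabets. For each remaining user, reduce $R_k$ slightly and choose $R'_k$ with

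$$
H(\mathbf v_k\mid\mathbf y_k)<R_k',\qquad R_k+R_k'<H(\mathbf v_k\mid\mathbf v_{\tilde k},\mathbf y_{\tilde k}).
$$

Take $n$ i.i.d. copies of all variables. Bin each $\mathbf v_k^n$ at random into indices $(m_k,f_k)$ of rates $(R_k,R_k')$. By the Slepian–Wolf theorem [14], $\mathbf v_k^n$ can be recovered from $(f_k,\mathbf y_k^n)$ with vanishing error. By privacy amplification [15], [11], the pair $(m_k,f_k)$ is uniform and independent of $(\mathbf v_{\tilde k}^n,\mathbf y_{\tilde k}^n)$, up to total variation $o(1)$. Fix a binning with these properties. Applying the second property to each user in turn shows that all indices are jointly uniform, up to $o(1)$.

Now draw the indices exactly uniformly, and draw $\mathbf x^n$ from its conditional law given them. This changes the joint law by $o(1)$. Replace by zero any codeword whose empirical covariance is not at most $(1+\epsilon)\mathbf S$, an event of probability $o(1)$.

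By averaging, there is a fixed value of $(f_1,\dots,f_K)$ for which all errors vanish and each $m_k$ is independent of $\mathbf y_{\tilde k}^n$ up to total variation $o(1)$. Since $m_k$ takes $2^{nR_k}$ values, its leakage is $o(n)$. Appending $\lceil\epsilon n\rceil$ idle slots restores the covariance constraint. Finally, let $\epsilon\to0$. ∎

### C. Proposed Precoder

Fix a regularization parameter $\alpha>0$. For $q\ge0$, let

$$
r(q)=\tfrac12\big(q+\sqrt{q^2+4\alpha q}\big),\qquad\text{so that}\qquad q=\frac{r^2}{\alpha+r}.
$$

Set

$$
\mathbf T=r(\mathbf Q),\qquad \mathbf A=\mathbf I-(\mathbf I+\mathbf T)^{-1},\qquad \boldsymbol\Sigma=(\mathbf I+\mathbf T)^2(\alpha\mathbf I+\mathbf T)^{-1}.
$$

The transmitted vector is

$$
\mathbf x=\mathbf S\mathbf H^\dagger\mathbf Q^{\#}\mathbf A\mathbf u,\qquad \mathbf u\sim\mathcal{CN}(\mathbf 0,\boldsymbol\Sigma).\tag{5}
$$

For $\mathbf S\propto\mathbf I$ and $\alpha\to0$, the precoding matrix becomes an RCI matrix. The essential difference from RCI is that the blocks $\mathbf u_k$ are correlated.

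Since $\mathbf A\boldsymbol\Sigma\mathbf A=\mathbf Q$, the input covariance is $\mathbf S^{1/2}\mathbf F^\dagger\mathbf Q^{\#}\mathbf F\mathbf S^{1/2}\preceq\mathbf S$. Since $\mathbf A$ vanishes on the kernel of $\mathbf Q$, we have $\mathbf y=\mathbf A\mathbf u+\mathbf n$. Hence $\mathbf u_k-\mathbf y_k$ has covariance

$$
\mathbf B_k=\mathbf I+[(\alpha\mathbf I+\mathbf T)^{-1}]_{kk}.\tag{6}
$$

Given $(\mathbf u_{\tilde k},\mathbf y_{\tilde k})$, the vector $\mathbf u_k$ has covariance $\mathbf P_k^{-1}$, where

$$
\mathbf P_k=[\boldsymbol\Sigma^{-1}]_{kk}+\sum_{j\ne k}\mathbf A_{jk}^\dagger\mathbf A_{jk}.
$$

For any real $d$, the off-diagonal blocks of $(\mathbf I+\mathbf T)^{-1}-d\mathbf I$ are $-\mathbf A_{jk}$. The last sum is therefore at most the $k$-th diagonal block of the square of that matrix. This gives

$$
\mathbf P_k\preceq[\varphi_d(\mathbf T)]_{kk},\qquad \varphi_d(r)=d^2+\frac{\alpha+(1-2d)(1+r)}{(1+r)^2}.\tag{7}
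$$

The next lemma bounds (6) and (7) by the function $\mu$ that determines the single-user capacities.

**Lemma 4.** Let $p,\zeta$ be as in (4). For $q\ge0$, write $r=r(q)$ and $\mu=\mu(q)$.

1. We always have $(\alpha+r)^{-1}\le\mu/\min(\alpha,\zeta)$.
2. If $p\le\min(\alpha,\frac14)$, or if $\alpha=1/\sqrt8$ and $p\le\frac13$, then $\varphi_p(r)\le p^2+(\alpha+1-2p)\mu$.
3. If $\alpha=1/\sqrt8$ and $\zeta\ge\frac14$, then $\varphi_{1/2}(r)\le\frac14+\alpha\mu$.

*Proof.* We use $1/\mu=1+r^2/(\zeta(\alpha+r))$. Part 1 follows from

$$
\frac1{(\alpha+r)\mu}=\frac1{\alpha+r}+\frac{r^2}{\zeta(\alpha+r)^2}\le\frac1\alpha\cdot\frac{\alpha}{\alpha+r}+\frac1\zeta\cdot\frac r{\alpha+r}.
$$

For part 2, put $v=1-2p$ and $\ell=\alpha+v$. We must show that $\ell(1+r)^2-(\ell+vr)/\mu\ge0$. Since $1/\zeta=1+p/v$, this difference equals $r/(\alpha+r)$ times

$$
(\alpha-p)r^2+\Big[\alpha-p+\alpha\Big(\ell-\frac pv\Big)\Big]r+\alpha(\ell+\alpha).
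$$

If $p\le\min(\alpha,\frac14)$, then $p/v\le\frac12\le\ell$, so all coefficients are nonnegative. In the other case, all three coefficients decrease with $p$, so it suffices to take $p=\frac13$. The polynomial is then at least $0.02r^2-0.1r+0.36$, which has negative discriminant.

Part 3 follows from $r\le\zeta(\alpha+r)(2+r)$. This holds because $(\alpha+r)(2+r)\ge(\sqrt\alpha+\sqrt2)^2r\ge4r$. ∎

### D. Selection of the Regularization Parameter

**Theorem 1.** For every channel $\mathbf H$, every $\mathbf S\succeq\mathbf 0$ and every $c\ge0$, the rates

$$
R_k=\sum_{i:\;C_{k,i}\ge c}\big[C_{k,i}-\Delta(c)\big]^+,\qquad k=1,\dots,K,\tag{8}
$$

are simultaneously achievable. In particular, so are the rates $[C_k-N_k\Delta(0)]^+$.

*Proof.* Take $L$ from (2), and set $\alpha=\sqrt L/(1+L)$ and $\Gamma=2^{\Delta(c)}$. Write $L_*=3+2\sqrt2$. When $L=L_*$, we have $\alpha=1/\sqrt8$ and $\Gamma=L_*/4>1.457$.

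Consider a stream $(k,i)$ that contributes a positive term to (8). Let $\Lambda=\Lambda_{k,i}$, with $p,\zeta,\mu$ as in (4). Either $\Lambda\ge L$, or $L=L_*$ and $\Lambda>\Gamma$. By Lemma 2, there is an $i$-dimensional subspace whose unit vectors $\mathbf e$ satisfy $\mathbf e^\dagger[\mu(\mathbf Q)]_{kk}\mathbf e\le p$. We claim that for these vectors

$$
\Theta:=\Lambda\,(\mathbf e^\dagger\mathbf P_k\mathbf e)(\mathbf e^\dagger\mathbf B_k\mathbf e)\le\Gamma.\tag{9}
$$

The inequalities of Lemma 4 hold at every eigenvalue of $\mathbf Q$, so we may use them as matrix inequalities.

*Case 1: either $\Lambda\ge L$, or $L=L_*$ and $\Lambda\ge2$.* Here $\zeta\ge\frac12\ge\alpha$, and part 2 of Lemma 4 applies. By (6) and (7),

$$
\mathbf e^\dagger\mathbf P_k\mathbf e\le p(1+\alpha-p),\qquad \mathbf e^\dagger\mathbf B_k\mathbf e\le1+p/\alpha .
$$

Therefore $\Theta\le G(p):=(1-p)(1+\alpha-p)(1+p/\alpha)$. The function $\ln G$ is concave on $[0,\frac12]$. At $p_0=1/(1+L)$,

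$$
G(p_0)=\Gamma,\qquad(\ln G)'(p_0)=\frac{(1+L)(L-2\sqrt L-1)}{L(\sqrt L+1)}.
$$

This derivative is nonnegative, so $G(p)\le\Gamma$ for $p\le p_0$. It vanishes when $L=L_*$, and then $G\le\Gamma$ on the whole interval.

*Case 2: $L=L_*$ and $\Gamma<\Lambda<2$.* Here $\frac13<p<0.41$ and $\zeta>0.31$. Parts 1 and 3 of Lemma 4 give

$$
\Theta\le\Big(\alpha+\frac1{4p}\Big)(1-p)\Big(1+\frac p{\min(\alpha,\zeta)}\Big).
$$

If $\zeta\ge\alpha$, this is at most

$$
\Big(\alpha+\frac34\Big)\frac{(1+\alpha)^2}{4\alpha}<1.11\cdot1.3<\Gamma .
$$

If $\zeta<\alpha$, then $p>0.39$. The three factors are then below $1$, $0.61$ and $2.33$, and their product is again below $\Gamma$. This proves (9).

By the Cauchy–Schwarz inequality and (9),

$$
\mathbf e^\dagger\mathbf P_k^{-1}\mathbf e\ge\frac1{\mathbf e^\dagger\mathbf P_k\mathbf e}\ge\frac{\Lambda_{k,i}}\Gamma\,\mathbf e^\dagger\mathbf B_k\mathbf e
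$$

on an $i$-dimensional subspace. By the min–max principle, the $i$-th largest generalized eigenvalue of $(\mathbf P_k^{-1},\mathbf B_k)$ is at least $\Lambda_{k,i}/\Gamma$.

The contributing streams of user $k$ are those with $i\le i_k$, for some $i_k$. Let $\mathbf V_k$ contain the leading $i_k$ generalized eigenvectors, and put $\mathbf v_k=\mathbf V_k^\dagger\mathbf u_k$. The rate in Lemma 3 is at least

$$
h(\mathbf v_k\mid\mathbf u_{\tilde k},\mathbf y_{\tilde k})-h(\mathbf v_k-\mathbf V_k^\dagger\mathbf y_k)
=\log_2\frac{\det(\mathbf V_k^\dagger\mathbf P_k^{-1}\mathbf V_k)}{\det(\mathbf V_k^\dagger\mathbf B_k\mathbf V_k)}
\ge\sum_{i\le i_k}\log_2\frac{\Lambda_{k,i}}\Gamma .\qquad∎
$$

Under a total power constraint $\rho$, both Lemma 1 and Theorem 1 hold after taking the union over $\mathrm{tr}\,\mathbf S\le\rho$. For Lemma 1, one passes to a subsequence of codes whose average covariances converge. Thus this capacity region is also determined to within $N_k\Delta(0)$ bits for user $k$.

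## IV. Worst-Case Multi-User Loss

We now show that no coding scheme has a better guarantee than Theorem 1.

### A. Secrecy Sum-Capacity of Tight Frames

**Theorem 2.** Let the users have single antennas, with $M<K<2M$. Suppose that $\mathbf H^\dagger\mathbf H=\mathbf I$ and that all rows of $\mathbf H$ have equal norm. Put $\Lambda=M/(K-M)$. At any finite power, achievable rates satisfy

$$
\frac1K\sum_kR_k\le2\log_2\frac{1+\Lambda}{1+\sqrt\Lambda}.\tag{10}
$$

The bound is approached as the power tends to infinity.

*Proof.* Let $p=1/(1+\Lambda)=1-M/K$. The projection $\mathbf I-\mathbf H\mathbf H^\dagger$ has constant diagonal $p$. Hence the Hermitian matrix $\boldsymbol\Omega=\mathbf I-\mathbf H\mathbf H^\dagger/(1-p)$ satisfies

$$
\Omega_{kk}=0,\qquad\|\boldsymbol\Omega\|\le1,\qquad\boldsymbol\Omega\mathbf H=-\mathbf H/\Lambda,\qquad[\boldsymbol\Omega^2]_{kk}=1/\Lambda.\tag{11}
$$

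Fix any code. In this proof, information is measured in nats, and $y_k=s_k+n_k\in\mathbb C^n$ is the whole received sequence of user $k$. Matrices act on the user index. For $K$-tuples of random sequences, put

$$
\langle f,g\rangle=\frac1{nK}\,\mathrm{Re}\sum_k\mathrm E[f_k^\dagger g_k].
$$

*Step 1: interpolation.* For $0\le t\le t_1=\frac12\ln\Lambda$, let $a=e^{-t}$ and $b=e^t/\Lambda$. We weaken user $k$ to the observation $s_k+z_k$, where $z_k$ is $n_k$ plus independent Gaussian noise and has variance $1/a$ per entry. We strengthen its coalition to

$$
\mathcal E_k=\big(m_{\tilde k},\;y_{\tilde k},\;s_k+n_k',\;(z_j-n_j)_{j\ne k}\big).
$$

Here $n'_k$ is independent Gaussian noise of variance $1/(b-1/\Lambda)$, and this extra observation is absent at $t=0$. The last component of $\mathcal E_k$ is independent noise and does not affect the leakage. Define

$$
\Phi(t)=\frac1{nK}\sum_k\big[I(m_k;s_k+z_k)-I(m_k;\mathcal E_k)\big].
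$$

By (11), the coalition can compute

$$
\frac{-(\boldsymbol\Omega y)_k+(b-1/\Lambda)(s_k+n'_k)}b=s_k+z'_k,\qquad z'_k=\frac{-(\boldsymbol\Omega n)_k+(b-1/\Lambda)n_k'}b .
$$

The noise $z'_k$ has variance $1/b$ per entry. Since $a=b$ at $t_1$, data processing gives $\Phi(t_1)\le0$.

*Step 2: the derivative.* Define

$$
\phi_k=\mathrm E[s_k\mid m_k,s_k+z_k]-\mathrm E[s_k\mid s_k+z_k],\qquad
\psi_k=\mathrm E[s_k\mid m_k,\mathcal E_k]-\mathrm E[s_k\mid\mathcal E_k].
$$

The I-MMSE relation [13] concerns a finite-energy signal observed in independent white complex Gaussian noise. It states that the derivative of the mutual information with respect to the inverse noise variance is the minimum mean-square error. It also holds conditionally on side information independent of that noise. Applying it with and without $m_k$, and subtracting, yields

$$
-\Phi'(t)=u+w,\qquad u=a\|\phi\|^2,\quad w=b\|\psi\|^2.\tag{12}
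$$

*Step 3: coupling the users.* The variable $\phi_k$ is orthogonal to every square-integrable function of $s_k+z_k$. Likewise, $\psi_k$ is orthogonal to every such function of $\mathcal E_k$. Both are orthogonal projections of $s_k$. Consequently,

$$
\langle\phi,s\rangle=-\langle\phi,z\rangle=\|\phi\|^2,\qquad\langle\psi,s\rangle=-\langle\psi,z'\rangle=\|\psi\|^2.
$$

Put $f=\phi+uz$ and $g=\psi+wz'$. Then

$$
\|f\|^2=(1-u)\|\phi\|^2,\qquad\|g\|^2=(1-w)\|\psi\|^2,\qquad\langle z,f\rangle=0.\tag{13}
$$

In particular, $u,w\le1$. We evaluate $\langle g,\boldsymbol\Omega f\rangle$ in three parts.

- For $j\ne k$, $\phi_j$ is a function of $\mathcal E_k$. Since $\Omega_{kk}=0$, we get $\langle\psi,\boldsymbol\Omega\phi\rangle=0$.
- The same argument gives $\langle\psi,\boldsymbol\Omega(s+z)\rangle=0$. Since $\boldsymbol\Omega s=-s/\Lambda$, it follows that $\langle\psi,\boldsymbol\Omega z\rangle=\|\psi\|^2/\Lambda$.
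- The variable $f_j$ is a function of $(m_j,s_j,z_j)$. It is therefore independent of $n'$, of $n_l$ for $l\ne j$, and of $n_j-az_j$. By (11) and (13),
$$
\langle z',\boldsymbol\Omega f\rangle=-\frac1b\langle\boldsymbol\Omega^2n,f\rangle=-\frac{\langle n,f\rangle}{b\Lambda}=-\frac{a\langle z,f\rangle}{b\Lambda}=0 .
$$

Thus $\langle g,\boldsymbol\Omega f\rangle=u\|\psi\|^2/\Lambda$. This is at most $\|f\|\|g\|$, because $\|\boldsymbol\Omega\|\le1$. Squaring and using (13), we obtain

$$
\omega^2uw\le(1-u)(1-w),\qquad\omega=\frac{e^{-t}}{\sqrt\Lambda}<1.\tag{14}
$$

This inequality also holds trivially when $uw=0$.

*Step 4: integration.* Let $\sigma=(u+w)/2\le1$. Since $uw\le\sigma^2$, inequality (14) gives

$$
0\le1-2\sigma+(1-\omega^2)uw\le(1-\sigma)^2-\omega^2\sigma^2.
$$

Hence $u+w\le2/(1+\omega)$. By (12) and $\Phi(t_1)\le0$,

$$
\Phi(0)\le\int_0^{t_1}\frac{2\,dt}{1+e^{-t}/\sqrt\Lambda}=2\ln\frac{1+\Lambda}{1+\sqrt\Lambda}.
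$$

Together with (3), this proves (10).

*Step 5: achievability.* Use (5) with $\mathbf S=q\mathbf I$ and $\alpha=\sqrt{p(1-p)}$, so that $\mathbf T=r(q)\mathbf H\mathbf H^\dagger$. As $q\to\infty$, (6) tends to $1+p/\alpha$, and the bound (7) with $d=p$ tends to $p(1+\alpha-p)$. The product of these limits is $(1+\sqrt\Lambda)^2/(1+\Lambda)^2$. Lemma 3 with $\mathbf v_k=\mathbf u_k$ completes the proof. ∎

### B. Optimality of the Loss

**Theorem 3.** For every $c\ge0$ and every $\delta<\Delta(c)$, there are a channel with single-antenna users and a constraint $\mathbf S$ such that $C_k>c$ for all $k$, and all achievable rates satisfy

$$
\sum_kR_k<\sum_k(C_k-\delta).
$$

Hence $\Delta(c)$ is the smallest constant for which Theorem 1 holds.

*Proof.* By continuity, we can choose a rational number $\Lambda=M/(K-M)>L$ so close to $L$ that

$$
\log_2\Lambda-2\log_2\frac{1+\Lambda}{1+\sqrt\Lambda}=2\log_2\frac{\Lambda+\sqrt\Lambda}{\Lambda+1}>\delta .
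$$

Let $\mathbf H$ consist of $M$ columns of the unitary $K\times K$ Fourier matrix, and let $\mathbf S=q\mathbf I$. For every fixed $\zeta>0$, the entries $[\zeta(\zeta\mathbf I+\mathbf Q)^{-1}]_{kk}$ tend to $1/(1+\Lambda)$ as $q\to\infty$. Lemma 2 then gives $\liminf_{q\to\infty}C_k\ge\log_2\Lambda>c$. The claim follows from (10) for large $q$. ∎

## V. Large-System Analysis

We return to the ensemble of [1], [2]. The users have single antennas, $\mathbf H$ has i.i.d. $\mathcal{CN}(0,1)$ entries, the total power is $\rho$, and $K/M\to\beta\in(0,2)$. Let $C_{\rm sum}$ denote the secrecy sum-capacity.

### A. Bounds at Every SNR

Let $\mathbf X=(\mathbf H\mathbf H^\dagger/K)^{1/2}$, and let the random variable $x$ have its limiting eigenvalue distribution [16]. Unitary invariance and concentration on the sphere give the standard fact that, for every bounded continuous $\theta$,

$$
\max_k\big|[\theta(\mathbf X)]_{kk}-\mathrm E\,\theta(x)\big|\to0\quad\text{almost surely}.\tag{15}
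$$

For $\tau>0$, let $\theta_\tau(x)=\min(1,\tau/x)$, with $\theta_\tau(0)=1$. Put $p=\mathrm E\,\theta_\tau$ and $p_2=\mathrm E\,\theta_\tau^2$. When $p<\frac12$, define $\Lambda$ and $\zeta$ through (4), and set

$$
\rho(\tau)=\zeta\,\mathrm E\,\frac{[x/\tau-1]^+}{x^2}=\frac{\zeta(p-p_2)}{\tau^2},
$$

where the integrand is zero at $x=0$. On this range of $\tau$, the function $\rho(\tau)$ decreases continuously and strictly from $\infty$ to $0$. Each SNR therefore determines $\tau$ and the number $\bar C=\log_2\Lambda$.

**Theorem 4.** For every $\beta\in(0,2)$ and $\rho>0$, almost surely,

$$
\bar C-\Delta(\bar C)\le\liminf\frac{C_{\rm sum}}K\le\limsup\frac{C_{\rm sum}}K\le\bar C .
$$

*Proof.* For the lower bound, take $\tau'$ slightly larger than $\tau$, with corresponding $\zeta'$ and $\Lambda'$. Set $\mathbf Q=\zeta'[\mathbf X/\tau'-\mathbf I]^+$ and $\mathbf S=\mathbf H^{\#}\mathbf Q(\mathbf H^{\#})^\dagger$. Then

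$$
\mathrm{tr}\,\mathbf S\to\rho(\tau')<\rho,\qquad \zeta'(\zeta'\mathbf I+\mathbf Q)^{-1}=\theta_{\tau'}(\mathbf X).
$$

Fix $0<c<\log_2\Lambda'$. Since $\mu$ increases with $\zeta$, Lemma 2 and (15) show that eventually $C_k\ge c$ for all $k$. Apply Theorem 1, and then let $\tau'\to\tau$ and $c\to\bar C$.

For the upper bound, take any $\mathbf S$ with $\mathrm{tr}\,\mathbf S\le\rho$. Put $\mathbf G=\theta_\tau(\mathbf X)$ and $\zeta_k=1-2^{-C_k}$. If $C_k>0$, the Cauchy–Schwarz inequality and Lemma 2 give

$$
G_{kk}^2\le[(\zeta_k\mathbf I+\mathbf Q)^{-1}]_{kk}\,[\mathbf G(\zeta_k\mathbf I+\mathbf Q)\mathbf G]_{kk}\le\frac{\zeta_k[\mathbf G^2]_{kk}+[\mathbf G\mathbf Q\mathbf G]_{kk}}{\zeta_k(1+2^{C_k})}.
$$

Fix a small $\epsilon>0$. By (15), eventually $\chi_\epsilon(C_k)\le[\mathbf G\mathbf Q\mathbf G]_{kk}$ for all $k$ and $\mathbf S$, where

$$
\chi_\epsilon(C)=(1-2^{-C})\big[(1+2^C)(p-\epsilon)^2-p_2-\epsilon\big].
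$$

The same bound is trivial when $C_k=0$. The function $\chi_\epsilon$ is convex because $p_2\ge p^2$, and it vanishes at zero. Since $\mathbf H^\dagger\mathbf G^2\mathbf H\preceq K\tau^2\mathbf I$, Jensen's inequality yields

$$
\chi_\epsilon\Big(\frac1K\sum_kC_k\Big)\le\tau^2\rho=\chi_0(\bar C).
$$

For any $C'>\bar C$, convexity shows that $\chi_\epsilon>\tau^2\rho$ on $[C',\infty)$ when $\epsilon$ is small enough. Lemma 1 finishes the proof. ∎

### B. Comparison with RCI

For $K=M$, the variable $x$ has density $\sqrt{4-x^2}/\pi$ on $[0,2]$. As $\tau\to0$, we have $p\sim\frac2\pi\tau\ln\frac1\tau$, $p_2=O(\tau)$ and $\rho\sim p/\tau^2$. Since $\Delta(c)\to0$ as $c\to\infty$, both bounds of Theorem 4 equal

$$
\log_2\rho-2\log_2\Big(\frac2\pi\ln\rho\Big)+o(1),\qquad\rho\to\infty .
$$

The scaling factor is twice that of (1). The single-user benchmark in [1] has factor $\frac12$ because it is given only the per-message share of the power. It is therefore not an upper bound for correlated codebooks.

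## VI. Numerical Results

The table evaluates (2), in bits.

| $c$ | $\le2.543$ | $4$ | $6$ | $8$ | $10$ |
|---|---|---|---|---|---|
| $\Delta(c)$ | $0.543$ | $0.469$ | $0.295$ | $0.164$ | $0.086$ |

Small systems already come close to the worst case. At high power, Theorem 2 gives a loss of $0.373$ bits per user for $K=3$ and $M=2$, so the rectangle of [9] fails with three users. For $K=7$ and $M=6$, the loss is within $10^{-4}$ bits of $\Delta(0)$.

For large square Rayleigh channels at 30 dB, Theorem 4 places the capacity between about $5.8$ and $6.1$ bits per user, while (1) gives $4.4$ bits. At low SNR the additive lower bound becomes uninformative, and (1) is the better lower bound.

## VII. Conclusions

We determined the worst-case cost of serving mutually distrustful, colluding users at the same time. It is exactly $\Delta(c)$ bits per stream for streams of single-user capacity at least $c$, and it never exceeds $\log_2\frac{3+2\sqrt2}4$ bits. One explicit precoder meets this guarantee on every channel, and equal-norm tight frames show that no code can improve it.

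The optimality of $\Delta(c)$ is relative to the single-user capacities. We have not determined the exact secrecy capacity region of a general channel with three or more users. Theorem 2 shows that doing so requires an outer bound that couples the users.

## References

[1] G. Geraci, M. Egan, J. Yuan, A. Razi, and I. B. Collings, "Secrecy sum-rates for multi-user MIMO regularized channel inversion precoding," *IEEE Trans. Commun.*, 2012. arXiv:1207.5063.

[2] G. Geraci, R. Couillet, J. Yuan, M. Debbah, and I. B. Collings, "Large system analysis of linear precoding in MISO broadcast channels with confidential messages," *IEEE J. Sel. Areas Commun.*, 2013. arXiv:1304.5850.

[3] A. D. Wyner, "The wire-tap channel," *Bell Syst. Tech. J.*, 1975.

[4] I. Csiszár and J. Körner, "Broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, 1978.

[5] T. Liu and S. Shamai, "A note on the secrecy capacity of the multiple-antenna wiretap channel," *IEEE Trans. Inf. Theory*, 2009.

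[6] R. Bustin, R. Liu, H. V. Poor, and S. Shamai, "An MMSE approach to the secrecy capacity of the MIMO Gaussian wiretap channel," *EURASIP J. Wireless Commun. Netw.*, 2009.

[7] R. Liu, I. Marić, P. Spasojević, and R. D. Yates, "Discrete memoryless interference and broadcast channels with confidential messages: Secrecy rate regions," *IEEE Trans. Inf. Theory*, 2008.

[8] R. Liu and H. V. Poor, "Secrecy capacity region of a multi-antenna Gaussian broadcast channel with confidential messages," *IEEE Trans. Inf. Theory*, 2009. arXiv:0709.4671.

[9] R. Liu, T. Liu, H. V. Poor, and S. Shamai, "Multiple-input multiple-output Gaussian broadcast channels with confidential messages," *IEEE Trans. Inf. Theory*, 2010. arXiv:0903.3786.

[10] A. Khina, Y. Kochman, and A. Khisti, "The MIMO wiretap channel decomposed," arXiv:1509.01822.

[11] M. H. Yassaee, M. R. Aref, and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory*, 2014. arXiv:1203.0730.

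[12] B. M. Hochwald, C. B. Peel, and A. L. Swindlehurst, "A vector-perturbation technique for near-capacity multiantenna multiuser communication, Part II: Perturbation," *IEEE Trans. Commun.*, 2005.

[13] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[14] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, 1973.

[15] C. H. Bennett, G. Brassard, C. Crépeau, and U. M. Maurer, "Generalized privacy amplification," *IEEE Trans. Inf. Theory*, 1995.

[16] V. A. Marchenko and L. A. Pastur, "Distribution of eigenvalues for some sets of random matrices," *Math. USSR-Sbornik*, 1967.
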